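\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[utf8]{inputenc}

\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\sq}[1]{i\partial #1\wedge\bar\partial #1}
\newcommand{\Ub}{\overline U}
\newcommand{\Yb}{{\overline Y}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Runge stability of log general type]{Runge stability of
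  log general type and complements of entire hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
  A smooth affine variety of log general type is measure hyperbolic,
  so it is not an Oka manifold.
  We prove that this obstruction is carried by a compact subset:
  every Stein manifold of the same dimension in which that subset sits
  as a holomorphically convex set is measure hyperbolic.
  Nothing is assumed at infinity.
  It follows that the entire functions on $\C^n$, $n\geq2$, whose zero sets
  have Oka complements form a nowhere dense set.
  The complement of a generic entire hypersurface is measure hyperbolic,
  and yet it contains a dense entire curve.
\end{abstract}

\maketitle

\section{Introduction}

An Oka manifold of dimension $n$ receives holomorphic maps of rank $n$
from $\C^n$, while a measure hyperbolic manifold receives none.
For complements of algebraic hypersurfaces,
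the passage from one behaviour to the other is governed by the degree.
Hanysz \cite{Hanysz} proved that the complement of $N$ hyperplanes
in general position in $\PP^n$ is Oka exactly when $N\leq n+1$.
Xie \cite{Xie} settled the case of cubics,
and An, Du, Guo, Wang and Xie \cite{ADGWX} showed that the complement
of a smooth hypersurface of degree $d$ is Oka exactly when $d\leq n+1$.
The obstruction in higher degrees goes back to
Carlson and Griffiths \cite{CG} and Sakai \cite{Sakai}:
varieties of log general type are measure hyperbolic.

Hanysz also asked which hypersurfaces in affine space have Oka complements,
and gave transcendental examples among graphs of meromorphic functions.
A transcendental hypersurface has neither a degree nor a compactification.
Examples with non-Oka complements come from the unavoidable sets
of Rosay and Rudin \cite{RR} and from the construction of
Buzzard and Forn{\ae}ss \cite{BF},
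both of which impose conditions all the way out to infinity.
One might expect this to be necessary.
The part of a hypersurface that lies in a closed ball
always has Oka complement, by Kusakabe's theorem \cite{Kusakabe},
and a small perturbation on that ball can change the rest of the hypersurface
beyond recognition.
We show that a bounded part can nevertheless decide the question.

The reason is a general fact about Stein manifolds,
proved in Section~\ref{section:stability}.
Our main result, Theorem~\ref{thm:main}, states that every smooth affine
variety of log general type has a compact subset with the following property:
any connected Stein manifold of the same dimension
which contains it as a holomorphically convex set is measure hyperbolic.
If that Stein manifold is affine algebraic,
then it is itself of log general type.
More precisely, the Kähler--Einstein volume form of a Stein manifold
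is continuous, with respect to Runge convergence,
at every smooth affine variety.

In Section~\ref{section:hypersurfaces} we apply this to hypersurfaces.
Theorem~\ref{thm:hypersurfaces} states that if the complement of the zero set
of a polynomial is of log general type,
then the Carlson--Griffiths degeneracy theorem persists for all
\emph{entire} functions near that polynomial in the compact-open topology.
On any Stein manifold, the functions whose zero sets have
measure hyperbolic complements include an open dense set.
We also show that the transcendental analogue of Kobayashi's conjecture
on generic hypersurface complements is false:
the complement of a generic entire hypersurface in $\C^n$
contains a dense entire curve.
Finally, Oka manifolds cannot degenerate to a variety of log general type
in a family with Stein total space (Corollary~\ref{cor:families}).

The closest earlier results known to us concern projective degenerations.
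Song \cite{Song} and Song, Sturm and Wang \cite{SSW} used
Cheeger--Colding theory to describe the limits of negative Kähler--Einstein
metrics in stable families.
There the whole family is compactified, and algebraic geometry
supplies the lower bound for the volume forms.
In our setting that lower bound is what has to be proved.
We enlarge a pseudoconvex domain continuously and stop as soon as its
Kähler--Einstein volume form has dropped appreciably.
A capacity estimate, together with holomorphic convexity, shows that
the points of bounded geometry within bounded distance
still lie in the algebraic piece.
By the codimension four theorem of Cheeger and Naber \cite{CN},
the remaining points are too few to account for the drop.

\section{Oka manifolds and intrinsic volume forms} \label{section:volume}

This section fixes terminology and assembles known facts
in the form in which we need them.
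General references are \cite{Forstneric} for Oka theory and
\cite[Chapter~7]{Kobayashi} for intrinsic measures.
The letter $n$ always denotes a complex dimension, and $n\geq2$.

A complex manifold $X$ is \emph{Oka} if holomorphic maps to $X$
from neighbourhoods of compact convex sets in Euclidean spaces
can be approximated on those sets by entire maps.
An Oka manifold of dimension $n$ is \emph{dominable}:
some holomorphic map $\C^n\to X$ has rank $n$ at some point.

By a \emph{Kähler--Einstein metric} we always mean a Kähler form $\omega$ with
$\omega=\ddb\log\omega^n$, so that the Ricci curvature is $-1$.
Let $\omega_P$ be the product Poincaré metric on $\D^n$
with this normalisation.

\begin{definition}
The \emph{Kobayashi--Eisenman pseudo-volume form} $e_X$ of an
$n$-dimensional complex manifold $X$ is given at $x$ by the infimum of
$F_*(\omega_P^n(0))$ over holomorphic maps $F:\D^n\to X$
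with $F(0)=x$ and $dF(0)$ invertible.
We call $X$ \emph{measure hyperbolic} if $e_X$ has positive integral
over every nonempty open set.
\end{definition}

If $X$ is dominable, then $e_X$ vanishes on a nonempty open set.
Hence measure hyperbolic manifolds are not dominable and not Oka.

Write $\Delta=\tr_\omega\ddb$; this is half of the Laplace--Beltrami operator.
If $\omega$ and $\omega'$ are Kähler--Einstein metrics on the same manifold,
then $u=\log(\omega'^n/\omega^n)$ satisfies
\begin{equation} \label{eq:laplace}
  \Delta u=\tr_\omega\omega'-n\geq n(e^{u/n}-1).
\end{equation}
The next lemma is due to Yau \cite{Yau}.
We recall the argument for the local statement~(a).

\begin{lemma} \label{lemma:schwarz}
Let $(M,\omega)$ be a complete Kähler--Einstein manifold of dimension $n$.
There is a constant $C=C(n)$ such that the following hold.
\begin{enumerate}
\item[(a)] If $r\geq1$ and $F$ is a holomorphic map from the metric ball
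$B(p,r)$ to an $n$-dimensional Kähler--Einstein manifold $(M',\omega')$,
then $F^*\omega'^n\leq(1+C/r)\,\omega^n$ at $p$.
If $F$ is defined on all of $M$, then $F^*\omega'^n\leq\omega^n$.
\item[(b)] Every holomorphic map $M\to\D$ is $C$-Lipschitz
for the Poincaré distance on $\D$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of \textup{(a)}]
We may assume that $F$ is defined near the closed ball.
Put $w=(F^*\omega'^n/\omega^n)^{1/n}$ and $d=d(p,\cdot)$.
At a positive maximum of $(r^2-d^2)^2w$,
inequality \eqref{eq:laplace} and Laplacian comparison
(with Calabi's barrier at the cut locus) give
$$w-1\leq-2\Delta\log(r^2-d^2)
  \leq\frac{Cr}{r^2-d^2}+\frac{Cr^2}{(r^2-d^2)^2}.$$
The maximum is therefore at most $r^4+Cr^3$, and so $w(p)\leq1+C/r$.
\end{proof}

A \emph{regular domain} in a Stein manifold will mean a connected,
relatively compact open set with smooth strongly pseudoconvex boundary.
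By Cheng and Yau \cite{CY} (see also \cite{vanCoevering}),
a regular domain $\Omega$ has a unique complete Kähler--Einstein metric
$\omega_\Omega$, and $\omega_\Omega^n$ tends to infinity at the boundary.
Lemma~\ref{lemma:schwarz}(a) shows that $\omega_\Omega^n$ decreases
as $\Omega$ increases.

\begin{definition}
The \emph{Kähler--Einstein volume form} of a connected Stein manifold $X$ is
$\Psi_X=\lim\omega_{\Omega_k}^n$,
where $(\Omega_k)$ is any exhaustion of $X$ by regular domains.
\end{definition}

In a chart, the logarithm of the density of $\Psi_X$ is a decreasing limit
of plurisubharmonic functions.
Hence either $\Psi_X\equiv0$ or $\Psi_X>0$ almost everywhere.
Applying Lemma~\ref{lemma:schwarz}(a) on slightly smaller polydiscs gives
$\Psi_X\leq e_X$.
Thus \emph{if $\Psi_X\not\equiv0$, then $X$ is measure hyperbolic.}

For the rest of the paper, $Y\subset\C^N$ is a smooth connected
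affine algebraic variety of dimension $n$, and
$$U_R=\{z\in Y:|z|<R\}.$$
The function $|z|^2$ has finitely many critical values on $Y$.
We only use radii $R$ for which $R^2$ exceeds all of them,
so that $U_R$ is a regular domain.
Choose a smooth projective compactification $\Yb$ whose boundary
$D=\sum D_i$ has simple normal crossings.
The variety $Y$ is of \emph{log general type} if $K_\Yb+D$ is big.
The forms in the next lemma are those of Carlson and Griffiths.

\begin{lemma} \label{lemma:poincare}
There are a Kähler form $\theta$, a smooth volume form $\mu$
and a smooth exhaustion function $\ell$ on $Y$ such that
\begin{enumerate}
\item[(a)] $\int_Y\theta^n<\infty$, $\int_Y\mu<\infty$
and $\ddb\log\mu\leq\theta$;
\item[(b)] $d\ell$ and $\ddb\ell$ are bounded with respect to $\theta$;
\item[(c)] on each compact subset of $Y$ we have $\omega_{U_R}^n\leq\mu$
for all large $R$.
\end{enumerate}
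\end{lemma}

\begin{proof}
Let $\omega_0$ be a Kähler form on $\Yb$,
and let $s_i$ be a section defining $D_i$,
with a Hermitian norm for which $\tau_i=-\log|s_i|^2\geq2$.
Set
$$\ell=\sum\log\tau_i,\qquad \theta=C_1\omega_0-2\,\ddb\ell,\qquad
  \mu=\frac{C_2\,\omega_0^n}{\prod|s_i|^2\tau_i^2}.$$
The forms $\ddb\tau_i$ are smooth on $\Yb$.
So for large $C_1$ we have $\ddb\log\mu\leq\theta$ and
$\theta\geq\omega_0+2\sum\tau_i^{-2}\,\sq{\tau_i}$, which gives~(b).

Cover $\Yb$ by finitely many polydiscs $\frac12\D^n$, taken in charts
where $Y\cap\D^n=(\D^*)^k\times\D^{n-k}$.
On each of them $\theta$ is bounded by a multiple of the Poincaré metric of
$(\D^*)^k\times\D^{n-k}$, and $\mu/C_2$ is comparable to its volume form.
This proves~(a).
For a point $y\in Y$ of such a polydisc, let
$\pi:\D^n\to(\D^*)^k\times\D^{n-k}$ be a universal covering with $\pi(0)=y$.
As $y$ ranges over a compact subset of $Y$,
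the sets $\pi(\frac12\D^n)$ stay in a compact subset of $Y$,
hence in $U_R$ for large $R$.
By Lemma~\ref{lemma:schwarz}(a), $\omega_{U_R}^n(y)$ is then at most
$4^n$ times the Poincaré volume form at $y$.
Thus (c) holds if $C_2$ is large.
\end{proof}

\begin{lemma} \label{lemma:general_type}
The variety $Y$ is of log general type if and only if $\Psi_Y\not\equiv0$.
\end{lemma}

\begin{proof}
Suppose $K_\Yb+D$ is big.
For some $m$ there are sections $\sigma_1,\ldots,\sigma_k$ of $m(K_\Yb+D)$
which vanish on $D$ and define a generically finite rational map.
Then $\Phi=(\sum|\sigma_i|^2)^{1/m}$ is a continuous pseudo-volume form on $Y$
with finite integral.
On $\{\Phi>0\}$ the form $\alpha=\ddb\log\Phi$ is semipositive,
and $\int\alpha^n>0$.
Put $\omega=\omega_{U_R}$ and $u=\log(\Phi/\omega^n)$.
The sets $\{u\geq c\}$ are compact in $U_R\cap\{\Phi>0\}$, and
$$\alpha^n-\omega^n=\ddb u\wedge\sum_{j=0}^{n-1}\alpha^j\wedge\omega^{n-1-j}.$$
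By Stokes' theorem, the integral of this form over $\{u>c\}$ is
nonpositive for every regular value $c$.
Letting $c$ decrease to $0$, we obtain
$$\int_{\{\omega^n<\Phi\}}\alpha^n\leq\int_{U_R}\min(\omega^n,\Phi).$$
If $\Psi_Y$ were zero, then as $R\to\infty$ the left hand side
would tend to $\int\alpha^n$ and the right hand side to $0$.

Conversely, suppose $\Psi_Y\not\equiv0$.
Since $\Psi_Y\leq\mu$, it defines a singular metric on $K_\Yb+D$
with positive curvature current $T$.
For each constant Kähler form $H$ in a chart, the inequality
$\tr_H\omega_{U_R}\geq n(\omega_{U_R}^n/H^n)^{1/n}$ passes to the limit,
and then to absolutely continuous parts.
Taking the infimum over a countable dense set of $H$ gives
$T_{ac}^n\geq\Psi_Y$ almost everywhere.
By Boucksom's theorem \cite{Boucksom}, the volume of $K_\Yb+D$
is at least $\int T_{ac}^n>0$.
\end{proof}

We finish with three facts from Riemannian geometry.
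The \emph{regularity scale} $\varrho(x)$ at a point of a Riemannian manifold
is the largest $s\leq1$ such that the curvature tensor has norm at most
$s^{-2}$ on $B(x,s)$.
It is a $1$-Lipschitz function of $x$.

\begin{theorem} \label{thm:riemannian}
Let $(M,\omega)$ be a connected complete Kähler--Einstein manifold
of dimension $n$, and let $B=B(p,r)$ have volume at least $v>0$.
\begin{enumerate}
\item[(a)] We have $\Vol B\leq C$ and
$\int_B|\eta-\bar\eta|^2\leq C\int_B|\nabla\eta|^2$
for every smooth function $\eta$ on $M$ with mean $\bar\eta$ on $B$,
where $C=C(n,r)$.
\item[(b)] For $0<s\leq1$ we have
$\Vol\{x\in B:\varrho(x)\leq s\}\leq Cs^{7/2}$, where $C=C(n,r,v)$.
\item[(c)] If $x\in B$ and $\varrho(x)\geq s$,
there is a holomorphic embedding $F$ of the unit ball of $\C^n$
into $B(x,s)$ with $F(0)=x$, such that $F^*\omega$ lies between
$C^{-1}$ and $C$ times the Euclidean metric, where $C=C(n,r,v,s)$.
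\end{enumerate}
\end{theorem}

Part (a) is volume comparison and Buser's inequality \cite{Buser}.
By volume comparison, $B$ is covered by a bounded number of unit balls,
each with a definite volume.
Part (b) is then the estimate of Cheeger and Naber for the regularity scale
of noncollapsed Einstein manifolds \cite[Section~1]{CN},
which holds with any exponent less than~$4$.
In (c), the Einstein equation bounds all derivatives of the curvature on
$B(x,s/2)$, and the injectivity radius at $x$ is bounded below by \cite{CGT}.
The chart is given by the local construction of
Tian and Yau \cite[Proposition~1.2]{TY}.

\section{Runge extensions of affine varieties} \label{section:stability}

\begin{definition}
An \emph{$R$-extension} of $Y$ is a connected $n$-dimensional Stein manifold
$X$, together with an injective holomorphic map from a neighbourhood
of $\Ub_R$ in $Y$ into $X$, such that the image of $\Ub_R$ is $\OO(X)$-convex.
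We identify the neighbourhood with its image.
\end{definition}

\begin{theorem} \label{thm:main}
Let $Y$ be a smooth connected affine variety.
\begin{enumerate}
\item[(a)] If $X_j$ is an $R_j$-extension of $Y$ and $R_j\to\infty$,
then $\Psi_{X_j}\to\Psi_Y$ in $L^1_{\mathrm{loc}}(Y)$.
\item[(b)] If $Y$ is of log general type, then there is a number $R$ such that
$\Psi_X\not\equiv0$ for every $R$-extension $X$ of $Y$.
In particular, $X$ is measure hyperbolic, not dominable and not Oka.
If $X$ is affine algebraic, then it is of log general type.
\end{enumerate}
\end{theorem}

\begin{remark}
Holomorphic convexity cannot be dropped, since $Y$ may be an open subset of
$\C^n$.
In that case $U_{R+1}$ is a bounded strongly pseudoconvex domain in $\C^n$
which is not biholomorphic to a Runge domain in any Stein Oka manifold.
The proof does not give an explicit value of $R$.
\end{remark}

We prepare for the proof with a lemma and a proposition.
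Fix a set $V\subset Y$ which is the unit ball of a holomorphic chart
defined near the closed ball $3\overline V$,
and let $\lambda$ be Lebesgue measure in that chart.
In the lemma and the proposition we consider connected complete
Kähler--Einstein manifolds $(M_j,\omega_j)$ of dimension $n$,
where $M_j$ contains $U_{R_j}$ as an open complex submanifold
and $R_j\to\infty$.
On $U_{R_j}$ define
$$u_j=\log\frac{\omega_{U_{R_j}}^n}{\omega_j^n},\qquad
  v_j=\log\frac{\omega_j^n}{\mu}.$$
Lemma~\ref{lemma:schwarz}(a) gives $u_j\geq0$.
By Lemma~\ref{lemma:poincare}(c), it follows that
\begin{equation} \label{eq:upper}
  v_j\leq0\text{ on any given compact subset of $Y$, for all large $j$.}
\end{equation}

The lemma says that the part of $M_j$ outside $Y$ has small capacity.
We have no pointwise lower bound for $v_j$,
so we apply the method of Chern, Levine and Nirenberg \cite{CLN}
to an exponential of $v_j$.

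\begin{lemma} \label{lemma:capacity}
For each $A\geq1$ there is a radius $R$ with the following property.
For all large $j$ there is a smooth function $\eta_j:M_j\to[0,1]$,
supported in $U_R$ and equal to $e^{nv_j/2A}$ on $V$, such that
$$\int_{M_j}|\nabla\eta_j|^2\,\omega_j^n\leq\frac CA.$$
Here $C$ is independent of $A$ and $j$.
\end{lemma}

\begin{proof}
Let $\kappa:\mathbb R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,1]$
and to $0$ on $[2,\infty)$.
Put $\chi_k=\kappa(2^{k-n}\ell/L)$ for $k=0,\ldots,n$.
Then $\chi_{k-1}=1$ on $\supp\chi_k$.
By Lemma~\ref{lemma:poincare}(b) we can take $L$ so large that
$\chi_n=1$ on $V$ and
$$\ddb\chi_k\leq\theta/A,\qquad\sq{\chi_k}\leq\theta/A$$
for all $k$.
Choose $R$ with $\supp\chi_0\subset U_R$,
and let $j$ be so large that $R_j>R$ and $v_j\leq0$ on $U_R$.
We now omit the index $j$.

On $U_R$ set $w=e^{v/A}$, so that $0<w\leq1$, and let $T=\theta+A\,\ddb w$.
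Since $\ddb v=\omega-\ddb\log\mu\geq\omega-\theta$, we have
$$T=\theta+w\,\ddb v+\frac Aw\,\sq w
  \geq(1-w)\theta+w\omega+\frac Aw\,\sq w.$$
In particular $T$ is a Kähler form, and
\begin{equation} \label{eq:T}
  \omega\leq\frac Tw,\qquad \sq w\leq\frac wA\,T.
\end{equation}
Let $I_k=\int\chi_kT^k\wedge\theta^{n-k}$.
For $k\geq1$, integration by parts gives
$$I_k=\int(\chi_k\theta+Aw\,\ddb\chi_k)\wedge T^{k-1}\wedge\theta^{n-k}
  \leq2I_{k-1}.$$
Hence $I_k\leq2^k\int_Y\theta^n$.

Define $\eta=\chi_nw^{n/2}$, extended by zero to $M$. Then
$$\sq\eta\leq2w^n\,\sq{\chi_n}+\frac{n^2}2\chi_n^2w^{n-2}\,\sq w.$$
Using \eqref{eq:T}, we obtain
$$\int\sq\eta\wedge\omega^{n-1}\leq\frac2AI_{n-1}+\frac{n^2}{2A}I_n,$$
which is the required estimate.
\end{proof}

\begin{proposition} \label{prop:gap}
Suppose that
\begin{enumerate}
\item[(i)] for every $R<R_j$, each closed holomorphic disc in $M_j$
with boundary in $\Ub_R$ has its centre in $\Ub_R$;
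\item[(ii)] $\inf_j\int_V\omega_j^n>0$.
\end{enumerate}
Then $\int_V\omega_j^n\to\int_V\Psi_Y$.
\end{proposition}

\begin{proof}
Distances, balls, gradients and volumes in $M_j$ refer to $\omega_j$,
and integrals are taken against $\omega_j^n$ unless another measure is shown.
Constants never depend on $j$, and $j$ is always assumed to be large.

\textit{Step 1: the manifolds do not collapse.}
On $3V$ write $\omega_j^n=e^{\psi_j}d\lambda$, so that $\omega_j=\ddb\psi_j$.
The plurisubharmonic functions $\psi_j$ are uniformly bounded above
by \eqref{eq:upper}, and $\sup_V\psi_j$ is bounded below by~(ii).
They are therefore bounded in $L^1(2V)$.
Consequently
$$\int_V|v_j|\,d\lambda\leq C,\qquad\int_Vh_j\,d\lambda\leq C,$$
where $h_j$ is the Euclidean trace of $\omega_j$.
Measuring along straight segments gives
$$d(x,y)\leq C\int_0^1h_j((1-t)x+ty)^{1/2}\,dt\qquad(x,y\in V).$$
Integrate this over $V\times V$, substituting for $y$ when $t\geq\frac12$
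and for $x$ when $t\leq\frac12$.
The result is bounded, so there are points $p_j\in V$ with
$\int_Vd(p_j,y)\,d\lambda(y)\leq C$.
For $a\geq1$ let
$$E_j(a)=\{y\in V:d(p_j,y)<a\text{ and }v_j(y)>-a\}.$$
Then
\begin{equation} \label{eq:E}
  \lambda(V\setminus E_j(a))\leq C/a,\qquad
  \omega_j^n\geq C^{-1}e^{-a}\,d\lambda\text{ on }E_j(a).
\end{equation}
Hence we can fix $a_0$ for which the volumes of the sets
$E_j(a_0)\subset B(p_j,a_0)$ have a positive lower bound.
Thus Theorem~\ref{thm:riemannian} applies to $B(p_j,r)$ for every $r\geq a_0$,
with constants independent of $j$.

\textit{Step 2: regular points lie in $Y$.}
We claim that for $r\geq a_0$ and $0<s\leq1$ there is a radius $R$ such that
\begin{equation} \label{eq:regular}
  \{x\in B(p_j,r):\varrho(x)\geq s\}\subset\Ub_R
  \quad\text{for all large $j$.}
\end{equation}
Let $R$ and $\eta_j$ be given by Lemma~\ref{lemma:capacity},
for a number $A$ to be chosen.
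In this step constants may depend on $r$ and $s$, but not on $A$.
By Theorem~\ref{thm:riemannian}(a), on $B(p_j,r+1)$ the function $\eta_j$
is within $CA^{-1/2}$ of its mean in the $L^2$ norm.
On $E_j(a_0)$, whose volume is bounded below, we have
$0\leq1-\eta_j\leq na_0/2A$.
So the mean is within $CA^{-1/2}$ of $1$, and
$$\int_{B(p_j,r+1)}\bigl((1-\eta_j)^2+|\nabla\eta_j|^2\bigr)\leq C/A.$$

Let $x$ belong to the left hand side of \eqref{eq:regular},
let $F$ be the chart at $x$ from Theorem~\ref{thm:riemannian}(c),
and put $g=1-\eta_j\circ F$.
The integral of $g^2+|\nabla g|^2$ over the Euclidean unit ball
is at most $C/A$.
Lebesgue measure is invariant under $b\mapsto e^{it}b$,
so there is a point $b$ of the unit ball with
$$\int_0^{2\pi}(g^2+|\nabla g|^2)(e^{it}b)\,dt\leq C/A.$$
The Sobolev inequality on the circle gives $|g(e^{it}b)|\leq CA^{-1/2}$
for all $t$.
Choose $A$ so that this bound is less than $1$.
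Then $\eta_j$ is positive on the boundary of the disc
$\zeta\mapsto F(\zeta b)$, so that boundary lies in $U_R$.
By~(i), the centre $x$ lies in $\Ub_R$.
This proves the claim.
Together with \eqref{eq:upper}, it also shows that
\begin{equation} \label{eq:finite}
  \Vol\{x\in B(p_j,r):\varrho(x)\geq s\}\leq\int_Y\mu
  \quad\text{for all large $j$.}
\end{equation}

\textit{Step 3: the remaining points are negligible.}
Since $u_j\geq0$, inequality \eqref{eq:laplace} gives $u_j^5\leq C\Delta u_j$.
Let $\xi\geq0$ be a Lipschitz function with compact support in $U_{R_j}$.
Multiply by $\xi^3u_j$, integrate by parts, and apply the inequalities
of Young and Hölder:
\begin{align*}
  \int\xi^3u_j^6
  &\leq C\int\bigl(3\xi^2u_j|\nabla\xi||\nabla u_j|-\xi^3|\nabla u_j|^2\bigr)
   \leq C\int\xi u_j^2|\nabla\xi|^2 \\
  &\leq C\Bigl(\int\xi^3u_j^6\Bigr)^{1/3}\Bigl(\int|\nabla\xi|^3\Bigr)^{2/3}.
\end{align*}
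Hence
\begin{equation} \label{eq:caccioppoli}
  \int\xi^3u_j^6\leq C(n)\int|\nabla\xi|^3.
\end{equation}
For $r\geq a_0$ and $0<s<\frac12$, take
$$\xi=\min\Bigl\{1,\Bigl(2-\frac{d(p_j,\cdot)}r\Bigr)_+\Bigr\}\cdot
      \min\Bigl\{1,\Bigl(\frac\varrho s-1\Bigr)_+\Bigr\}.$$
By \eqref{eq:regular}, applied with $3r$ in place of $r$,
this function has compact support in $U_{R_j}$ for large $j$.
Estimate the contribution of the first factor to $\nabla\xi$ by
\eqref{eq:finite}, and that of the second by Theorem~\ref{thm:riemannian}(b).
This gives
$$\int|\nabla\xi|^3\leq\frac4{r^3}\int_Y\mu+C(r)\,s^{-3}s^{7/2}.$$
Moreover, $\xi=1$ on $B(p_j,r)$ outside a set of volume at most $C(r)s^{7/2}$.
For $\epsilon>0$ and $a\leq r$, inequality \eqref{eq:caccioppoli}
therefore implies
$$\limsup_{j\to\infty}\Vol\bigl(E_j(a)\cap\{u_j>\epsilon\}\bigr)
  \leq\frac{Cr^{-3}+C(r)s^{1/2}}{\epsilon^6}+C(r)s^{7/2},$$
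where the first constant is independent of $r$ and $s$.
Letting $s\to0$ and then $r\to\infty$, we see that the left hand side is zero.
Since $a$ is arbitrary, \eqref{eq:E} shows that $u_j\to0$
in Lebesgue measure on $V$.
Finally, $\omega_j^n=e^{-u_j}\omega_{U_{R_j}}^n$,
and the conclusion follows by bounded convergence.
\end{proof}

We shall repeatedly use the following consequence of the Oka--Weil theorem.
If $L$ is a compact $\OO(X)$-convex set in a Stein manifold $X$,
and $h$ is a holomorphic map from a neighbourhood of $L$ to $\C^k$, then
\begin{equation} \label{eq:convex}
  \{x\in L:|h(x)|\leq c\}\text{ is $\OO(X)$-convex for every $c\geq0$.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) We have $\Psi_{X_j}\leq\omega_{U_{R_j}}^n$,
and the right hand side tends to $\Psi_Y$ in $L^1(V)$.
So it suffices to prove, for every $V$, that
$$\liminf_{j\to\infty}\int_V\Psi_{X_j}\geq m,
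  \qquad\text{where }m=\int_V\Psi_Y.$$
Suppose not. Then $m>0$, and after passing to a subsequence we have
$\int_V\Psi_{X_j}<(1-2\epsilon)m$ for some $\epsilon\in(0,\frac12)$
and all $j$.
We will find, for large $j$, regular domains $M_j\subset X_j$
containing $U_{R_j-2}$ such that
\begin{equation} \label{eq:stop}
  (1-2\epsilon)m\leq\int_V\omega_{M_j}^n\leq(1-\epsilon)m.
\end{equation}
By \eqref{eq:convex}, the sets $\Ub_R$ with $R\leq R_j$ are $\OO(X_j)$-convex.
The maximum principle then gives hypothesis~(i) of
Proposition~\ref{prop:gap}, with radii $R_j-2$.
Thus \eqref{eq:stop} will contradict that proposition.

Fix a large $j$, and write $X=X_j$ and $R=R_j$.
By the Oka--Weil theorem, approximate the inclusion $z:\Ub_R\to\C^N$
by a holomorphic map $X\to\C^N$,
and append a small multiple of a proper embedding of $X$.
We obtain a proper holomorphic embedding $G$ of $X$ in a Euclidean space
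with $|G-(z,0)|<\frac12$ on $\Ub_R$.
For a regular value $t\geq R-1$ of $|G|$,
let $\Omega_t$ be the component of $\{|G|<t\}$ containing $U_{R-2}$.
These are regular domains exhausting $X$, and
$$\varphi(t)=\int_V\omega_{\Omega_t}^n$$
is a nonincreasing function on a dense subset of $[R-1,\infty)$.
If $t\leq R-\frac12$, then $\Omega_t$ does not meet $\partial U_R$.
So $\Omega_t\subset U_R$ and $\varphi(t)\geq m$.
On the other hand, $\varphi(t)<(1-2\epsilon)m$ for large $t$.

It remains to exclude jumps of $\varphi$.
Let $t<t'$ be regular values, and let $p\in V$ and $q\in\partial\Omega_t$.
The function
$$h(x)=\frac{\langle G(x),G(q)\rangle}{tt'}$$
maps $\Omega_{t'}$ holomorphically to $\D$.
It satisfies $h(q)=t/t'$, and $|h(p)|\leq\frac12$ because $R$ is large.
By Lemma~\ref{lemma:schwarz}(b), the domain $\Omega_t$ contains
the ball of radius $r$ about $p$ in the metric $\omega_{\Omega_{t'}}$,
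where $r$ depends only on $n$ and $t/t'$, and $r\to\infty$ as $t/t'\to1$.
Lemma~\ref{lemma:schwarz}(a), applied to the inclusion of this ball
in $\Omega_t$, gives
$$\varphi(t)\leq(1+C/r)\,\varphi(t').$$
Let $t_*=\sup\{t:\varphi(t)>(1-\epsilon)m\}$,
and choose regular values $t<t_*<t'$ close enough to $t_*$.
Then $M_j=\Omega_{t'}$ satisfies \eqref{eq:stop}.

(b) By Lemma~\ref{lemma:general_type} we have $\Psi_Y\not\equiv0$.
By~(a), there cannot be $R$-extensions with $\Psi_X\equiv0$
for arbitrarily large $R$.
The last assertion is Lemma~\ref{lemma:general_type} applied to $X$.
\end{proof}

\section{Complements of entire hypersurfaces} \label{section:hypersurfaces}

We write $Z(f)$ for the zero set of a holomorphic function $f$,
and give spaces of holomorphic functions the compact-open topology.

\begin{theorem} \label{thm:hypersurfaces}
Let $n\geq2$.
\begin{enumerate}
\item[(a)] Let $P$ be a polynomial on $\C^n$ such that $\C^n\setminus Z(P)$
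is of log general type.
Then $\C^n\setminus Z(f)$ is measure hyperbolic
for every $f$ in a neighbourhood of $P$ in $\OO(\C^n)$.
\item[(b)] Let $S$ be a connected Stein manifold of dimension $n$.
Then $S\setminus Z(f)$ is measure hyperbolic, and hence not Oka,
for every $f$ in an open dense subset of $\OO(S)$.
\item[(c)] For every $f$ in a residual subset of $\OO(\C^n)$,
the complement $\C^n\setminus Z(f)$ is measure hyperbolic
and contains a dense entire curve.
Thus it is neither Oka nor Kobayashi hyperbolic.
\end{enumerate}
\end{theorem}

\begin{example} \label{ex:degree}
Suppose $P$ is reduced of degree $d$, and the closure of $Z(P)$ together with
the hyperplane at infinity forms a simple normal crossing divisor in $\PP^n$.
The log canonical bundle is $\OO(d-n)$, so (a) applies when $d\geq n+1$.
One such polynomial is
$$P_0=z_1\cdots z_n(z_1+\cdots+z_n-1).$$
The bound is sharp, since the complement of $Z(z_1\cdots z_n)$ is Oka.
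\end{example}

Parts (a) and (b) rest on the following local criterion.

\begin{proposition} \label{prop:local}
Let $P$ be as in Theorem~\ref{thm:hypersurfaces}(a).
There is a number $R$ with the following property.
Let $S$ be a connected Stein manifold of dimension $n$,
and let $Q\subset S$ be an $\OO(S)$-convex compact set
which is the closed ball $\{|z|\leq R\}$ of some holomorphic chart $z$.
If $f\in\OO(S)$ and $|f-P(z)|<1/(3R)$ on $Q$,
then $S\setminus Z(f)$ is measure hyperbolic.
\end{proposition}

\begin{proof}
Embed $Y=\C^n\setminus Z(P)$ in $\C^{n+1}$ by $h=(z,1/P)$,
and take $R$ from Theorem~\ref{thm:main}(b).
Through the chart we regard $\Ub_R$ as a subset of $Q$.
On it $|P|\geq1/R$, so $\Ub_R$ is contained in
$$L=\{x\in Q:|f(x)|\geq2/(3R)\}.$$
The manifold $X=S\setminus Z(f)$ is connected and Stein,
and $L$ is $\OO(X)$-convex because $\OO(X)$ contains $\OO(S)$ and $1/f$.
The polynomial $P$ has no zeros on $L$, so $h$ is holomorphic near $L$.
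By \eqref{eq:convex}, the set $\Ub_R=\{x\in L:|h(x)|\leq R\}$
is $\OO(X)$-convex.
Hence $X$ is an $R$-extension of $Y$.
\end{proof}

For part (c) we need to enlarge holomorphic discs
at the cost of perturbing the hypersurface.
For a positive integer $k$, let $T_k=k\overline\D\cup[k,k+1]\subset\C$.

\begin{lemma} \label{lemma:discs}
Let $f\in\OO(\C^n)$, and let $\phi:\C\to\C^n$ be a polynomial map such that
$f\circ\phi$ has no zeros on $T_k$.
Given a closed ball $Q\subset\C^n$ and $\epsilon>0$,
there are $\tilde f\in\OO(\C^n)$ and a polynomial map $\tilde\phi$ such that
$|\tilde f-f|<\epsilon$ on $Q$, $|\tilde\phi-\phi|<\epsilon$ on $T_k$,
and $\tilde f\circ\tilde\phi$ has no zeros on $(k+1)\overline\D$.
\end{lemma}

\begin{proof}
The compact set $Q\cap Z(f)$ is polynomially convex,
so its complement is Oka by Kusakabe's theorem \cite{Kusakabe}.
The set $T_k$ is contractible and has connected complement.
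By the Oka principle with approximation, followed by Taylor approximation,
there is a nonconstant polynomial map $\tilde\phi$
with $|\tilde\phi-\phi|<\epsilon$ on $T_k$ such that
$\Gamma=\tilde\phi((k+1)\overline\D)$ misses $Q\cap Z(f)$.

The image of $\tilde\phi$ is an affine algebraic curve $\Sigma$
with normalisation $\nu:\C\to\Sigma$.
After adding a small constant to $f$, we may assume that
$f\circ\nu\not\equiv0$, and that $f$ has no zeros on $\Gamma\cap Q$
or on the finite singular set $\Sigma_0$ of $\Sigma$.
Let $q$ be the monic polynomial whose zeros, with multiplicities,
are the zeros of $f\circ\nu$ in $\nu^{-1}(\Gamma)$.
They lie outside $W=\nu^{-1}(Q\cup\Sigma_0)$,
which is compact and has connected complement.
Hence $q$ has a holomorphic logarithm near $W$.
By Runge's theorem there are entire functions $h_l$ which tend to $\log q$
uniformly near $W$, and agree with it to any prescribed order
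on $\nu^{-1}(\Sigma_0)$.
If that order is high enough, the entire functions
$$e^{h_l}\,\frac{f\circ\nu}q-f\circ\nu$$
descend to holomorphic functions $b_l$ on $\Sigma$.
They tend to zero on $\Sigma\cap Q'$ for some open ball $Q'\supset Q$.

By Cartan's extension theorem and the open mapping theorem,
the $b_l$ have extensions to $Q'$ which tend to zero.
By the Oka--Weil theorem with interpolation on $\Sigma$,
they then have entire extensions $\tilde b_l$ which tend to zero on $Q$.
Take $\tilde f=f+\tilde b_l$ with $l$ large.
Then $\tilde f\circ\nu=e^{h_l}(f\circ\nu)/q$ has no zeros
on $\nu^{-1}(\Gamma)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hypersurfaces}]
Part (a) is Proposition~\ref{prop:local} with $S=\C^n$.

(b) Let $R$ be the number given by Proposition~\ref{prop:local}
for the polynomial $P_0$ of Example~\ref{ex:degree}.
The functions $f$ which satisfy the hypothesis of the proposition
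for some $Q$ and some chart form an open subset of $\OO(S)$.
To see that it is dense, let $f_0\in\OO(S)$,
let $L$ be a compact $\OO(S)$-convex set, and choose $x\notin L$.
The set $L\cup\{x\}$ is $\OO(S)$-convex,
so it has arbitrarily small $\OO(S)$-convex compact neighbourhoods.
The Oka--Weil theorem on such a neighbourhood shows that
$Q$ and $L\cup Q$ are $\OO(S)$-convex
for every sufficiently small closed coordinate ball $Q$ about $x$.
Rescale the chart so that $Q$ has radius $R$.
Another application of the Oka--Weil theorem gives a function $f\in\OO(S)$
as close as we wish to $f_0$ on $L$ and to $P_0$ on $Q$.

(c) Let $\phi$ be a polynomial map with coefficients in $\mathbb Q(i)$,
and let $k,l$ be positive integers.
Denote by $\mathcal N(\phi,k)$ the open set of $f\in\OO(\C^n)$
for which $f\circ\phi$ has no zeros on $T_k$.
Denote by $\mathcal N(\phi,k,l)$ the open subset of those $f$ for which
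there is a polynomial map $\tilde\phi$ with $|\tilde\phi-\phi|<1/l$ on $T_k$
such that $f\circ\tilde\phi$ has no zeros on $(k+1)\overline\D$.
By Lemma~\ref{lemma:discs}, each of the countably many sets
$\mathcal N(\phi,k)\setminus\mathcal N(\phi,k,l)$ is nowhere dense.
Let $f$ lie outside their union and in the open dense set from~(b).
Then $X=\C^n\setminus Z(f)$ is connected and measure hyperbolic.

Choose a dense sequence $(x_k)$ in $X$, and a constant map $\phi_1$ into $X$.
Suppose the polynomial map $\phi_k$ takes $k\overline\D$ into $X$.
Extend its restriction to that disc to a continuous map $T_k\to X$
sending $k+1$ to $x_k$.
By Mergelyan's theorem, this map can be approximated by polynomial maps
with coefficients in $\mathbb Q(i)$.
By the choice of $f$, it can therefore be approximated on $T_k$
by a polynomial map $\phi_{k+1}$ taking $(k+1)\overline\D$ into $X$.
If the errors decrease fast enough, then $\phi_k$ converges to
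a holomorphic map $\C\to X$ whose value at $k+1$ is within $1/k$ of $x_k$.
Its image is dense.
\end{proof}

Proposition~\ref{prop:local} allows the ball $Q$ to be very small in $S$.
As a result, a single jet of a function can force hyperbolicity.

\begin{corollary}
Let $S$ be a connected Stein manifold of dimension $n$, and let $f\in\OO(S)$.
Suppose that $f=H(z)+O(|z|^{d+1})$ in a chart centred at some point,
where $H$ is homogeneous of degree $d\geq n+1$
and has an isolated critical point at the origin.
Then $S\setminus f^{-1}(c)$ is measure hyperbolic for all small $c\neq0$.
\end{corollary}

\begin{proof}
The polynomial $P=H-1$ is as in Example~\ref{ex:degree}.
Write $c=\delta^d$ and use the chart $z'=z/\delta$.
For small $\delta$ the ball $\{|z'|\leq R\}$ is $\OO(S)$-convex,
and on it $(f-c)/c=P(z')+O(|\delta|)$.
Now apply Proposition~\ref{prop:local}.
\end{proof}

Our last application concerns families.
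The fibres need not be algebraic or of finite topological type,
apart from the central one.

\begin{corollary} \label{cor:families}
Let $\pi:\mathcal X\to\D$ be a holomorphic submersion from a Stein manifold,
with connected fibres $X_t$.
If $X_0$ is biholomorphic to an affine variety $Y$ of log general type,
then $X_t$ is measure hyperbolic for all $t$ near $0$.
\end{corollary}

\begin{proof}
Take $R$ from Theorem~\ref{thm:main}(b).
Since $\mathcal X$ is Stein, $\partial/\partial t$ lifts to
a holomorphic vector field.
For small $\epsilon$, its flow identifies $U_{R+1}\times\epsilon\D$
with an open subset of $\mathcal X$, compatibly with $\pi$.
The set $\Ub_R\times\{0\}$ is $\OO(\mathcal X)$-convex,
so it has a compact $\OO(\mathcal X)$-convex neighbourhood $L$
inside that open subset.
For small $t$ we have $\Ub_R\times\{t\}=\{x\in L\cap X_t:|z(x)|\leq R\}$,
which is $\OO(X_t)$-convex by \eqref{eq:convex}.
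Thus $X_t$ is an $R$-extension of $Y$.
\end{proof}

\begin{example}
In Theorem~\ref{thm:main}(b), Theorem~\ref{thm:hypersurfaces}(a) and
Corollary~\ref{cor:families}, log general type cannot be replaced by
non-dominability, even when the logarithmic Kodaira dimension is $n-1$.
Let $g$ be a polynomial on $\C^{n-1}$ such that $\C^{n-1}\setminus Z(g)$
is of log general type, and consider the Stein family
$$X_t=\{(x,y)\in\C^{n-1}\times\C:g(x)y\neq t\}.$$
The central fibre $(\C^{n-1}\setminus Z(g))\times\C^*$
has logarithmic Kodaira dimension $n-1$ and is not dominable.
For $t\neq0$, the fibre $X_t$ is the complement of the graph of $t/g$,
which is Oka by Hanysz's theorem \cite[Theorem~4.6]{Hanysz}.
\end{example}

\begin{thebibliography}{99}

\bibitem{ADGWX}
S.~An, Y.-H.~Du, B.~Guo, P.-C.~Wang and S.-Y.~Xie,
\emph{A local approximation characterization of Oka manifolds},
arXiv:2610.10475.

\bibitem{Boucksom}
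S.~Boucksom, \emph{On the volume of a line bundle},
Internat. J. Math. \textbf{13} (2002), 1043--1063.

\bibitem{Buser}
P.~Buser, \emph{A note on the isoperimetric constant},
Ann. Sci. École Norm. Sup. (4) \textbf{15} (1982), 213--230.

\bibitem{BF}
G.~T.~Buzzard and J.~E.~Forn{\ae}ss,
\emph{An embedding of $\C$ in $\C^2$ with hyperbolic complement},
Math. Ann. \textbf{306} (1996), 539--546.

\bibitem{CG}
J.~Carlson and P.~Griffiths,
\emph{A defect relation for equidimensional holomorphic mappings between
algebraic varieties}, Ann. of Math. (2) \textbf{95} (1972), 557--584.

\bibitem{CGT}
J.~Cheeger, M.~Gromov and M.~Taylor,
\emph{Finite propagation speed, kernel estimates for functions of the Laplace
operator, and the geometry of complete Riemannian manifolds},
J. Differential Geom. \textbf{17} (1982), 15--53.

\bibitem{CN}
J.~Cheeger and A.~Naber,
\emph{Regularity of Einstein manifolds and the codimension $4$ conjecture},
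Ann. of Math. (2) \textbf{182} (2015), 1093--1165.

\bibitem{CY}
S.-Y.~Cheng and S.-T.~Yau,
\emph{On the existence of a complete Kähler metric on non-compact complex
manifolds and the regularity of Fefferman's equation},
Comm. Pure Appl. Math. \textbf{33} (1980), 507--544.

\bibitem{CLN}
S.~S.~Chern, H.~I.~Levine and L.~Nirenberg,
\emph{Intrinsic norms on a complex manifold},
Global Analysis (Papers in Honor of K.~Kodaira),
Univ. Tokyo Press, 1969, 119--139.

\bibitem{vanCoevering}
C.~van Coevering,
\emph{Kähler--Einstein metrics on strictly pseudoconvex domains},
Ann. Global Anal. Geom. \textbf{42} (2012), 287--315.

\bibitem{Forstneric}
F.~Forstneri\v{c}, \emph{Stein manifolds and holomorphic mappings},
second edition, Springer, 2017.

\bibitem{Hanysz}
A.~Hanysz, \emph{Oka properties of some hypersurface complements},
Proc. Amer. Math. Soc. \textbf{142} (2014), 483--496.

\bibitem{Kobayashi}
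S.~Kobayashi, \emph{Hyperbolic complex spaces}, Springer, 1998.

\bibitem{Kusakabe}
Y.~Kusakabe,
\emph{Oka properties of complements of holomorphically convex sets},
Ann. of Math. (2) \textbf{199} (2024), 899--917.

\bibitem{RR}
J.-P.~Rosay and W.~Rudin, \emph{Holomorphic maps from $\C^n$ to $\C^n$},
Trans. Amer. Math. Soc. \textbf{310} (1988), 47--86.

\bibitem{Sakai}
F.~Sakai, \emph{Degeneracy of holomorphic maps with ramification},
Invent. Math. \textbf{26} (1974), 213--229.

\bibitem{Song}
J.~Song,
\emph{Degeneration of Kähler--Einstein manifolds of negative scalar curvature},
arXiv:1706.01518.

\bibitem{SSW}
J.~Song, J.~Sturm and X.~Wang,
\emph{Riemannian geometry of Kähler--Einstein currents III: compactness of
Kähler--Einstein manifolds of negative scalar curvature}, arXiv:2003.04709.

\bibitem{TY}
G.~Tian and S.-T.~Yau,
\emph{Complete Kähler manifolds with zero Ricci curvature. I},
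J. Amer. Math. Soc. \textbf{3} (1990), 579--609.

\bibitem{Xie}
S.-Y.~Xie, \emph{Elliptic complements of cubic hypersurfaces},
arXiv:2608.02413.

\bibitem{Yau}
S.-T.~Yau, \emph{A general Schwarz lemma for Kähler manifolds},
Amer. J. Math. \textbf{100} (1978), 197--203.

\end{thebibliography}

\end{document}
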